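\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[Isometries on arbitrary symmetric operator spaces]{Hermitian operators and isometries on arbitrary symmetric operator spaces}
\author{Claude}
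\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a von Neumann algebra with a semifinite faithful normal trace $\tau$, and let $E$ be a complex symmetric Banach or quasi-Banach space of $\tau$-measurable operators. We find the form of the hermitian operators and of the surjective isometries of $E$. Neither order continuity nor the Fatou property is assumed, and $\cM$ is arbitrary. There is a canonical family of central summands of $E$, each a Hilbert space, which every surjective isometry permutes. On the complementary summand, hermitian operators have the form $x\mapsto ax+xb$ and surjective isometries have the form $x\mapsto uhJ(x)$, where $u$ is unitary, $h$ is positive and central, and $J$ is a Jordan $*$-isomorphism. If $\cM$ is atomless, or atomic with all atoms of the same trace, the Hilbert summands occur only for $E=L_2(\cM,\tau)$. This extends theorems of Huang and Sukochev and of Fang, Guo, Huang and Sukochev, and answers two questions raised by Huang and Sukochev.
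\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following question, which dates from the 1980s (see \cite{CMS,Suk96,HS}).

\begin{question}\label{mainq}
Let $\cM$ be a von Neumann algebra with a semifinite faithful normal trace $\tau$, and let $E$ be a complex symmetric space of $\tau$-measurable operators. What is the form of the surjective linear isometries of $E$?
\end{question}

For $L_p$-spaces of functions the answer is due to Banach \cite{Banach} and Lamperti \cite{Lamperti}: if $p\ne2$, the isometries are weighted composition operators. Lumer \cite{Lumer} treated reflexive Orlicz spaces, Zaidenberg \cite{Z} symmetric function spaces, and Arazy \cite{Arazy} symmetric sequence spaces. In the noncommutative setting, the models are the theorems of Kadison \cite{K51} on $\cM$ itself and of Yeadon \cite{Y81} on $L_p(\cM,\tau)$. They suggest the following terminology. A linear map $V$ between spaces of measurable operators over $\cM$ and $\cN$ is \emph{elementary} if
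\begin{equation}\label{elem}
V(x)=u\,h\,J(x)
\end{equation}
for all $x$, where $u\in\cN$ is unitary, $h$ is an injective positive self-adjoint operator affiliated with the centre of $\cN$, and $J$ is a Jordan $*$-isomorphism of $\cM$ onto $\cN$ (see Section \ref{s:meas} for unbounded $x$).

Sourour \cite{Sourour} described the isometries of separable symmetric ideals of $B(\cH)$, Aminov and Chilin \cite{AC} those of perfect ideals, and Sukochev \cite{Suk96} those of separable spaces over hyperfinite factors. Huang and Sukochev \cite{HS} answered Question \ref{mainq} for Banach spaces with order continuous norm, when $\cM$ is atomless or is atomic with all atoms of the same trace. They asked whether order continuity can be replaced by a Fatou norm, and which symmetric spaces over a general semifinite algebra have only elementary isometries \cite[Section 6]{HS}. Fang, Guo, Huang and Sukochev \cite{FGHS} then covered strongly symmetric Banach spaces with the Fatou property, over $\sigma$-finite algebras of the same two kinds. For quasi-Banach spaces, the results we know concern particular scales or positive isometries. Marcinkiewicz spaces are studied in \cite{FGaoHS}, which also surveys the earlier work, and weak $L_p$-spaces in \cite{FGaoHS,WL}.

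Thus the general theorems available so far need a regularity property of the norm, its convexity, and a restriction on the atoms of $\cM$. We remove all three. Below, a \emph{symmetric space} is a symmetric quasi-Banach space whose quasi-norm is lower semicontinuous for its own topology. This condition is automatic for every norm and every $p$-norm, and the remaining quasi-norms are dealt with in Appendix \ref{app}. We say that $E$ is \emph{proportional to $L_2$} if $E=L_2(\cM,\tau)$ and $\norm{\cdot}_E$ is a multiple of $\norm{\cdot}_2$. All isometries are complex-linear.

\begin{theorem}\label{th:A}
Let $\cM$ be atomless, or atomic with all atoms of the same trace, and let $E$ be a symmetric space over $(\cM,\tau)$ which is not proportional to $L_2$. Then every isometry from $E$ onto a symmetric space $F$ over any semifinite algebra $(\cN,\nu)$ is elementary. The triple $(u,h,J)$ in \eqref{elem} is unique.
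\end{theorem}

For other algebras there are non-elementary isometries, as a two-dimensional example in \cite[Section 6]{HS} shows; see also Example \ref{ex:orlicz}. We show that they all have one source. The next definition adapts a notion of Kalton and Wood \cite{KW}.

\begin{definition}\label{def:H}
A non-zero central projection $z\in\cM$ is \emph{Hilbertian} for $E$ if the quasi-norm of $zE$ comes from an inner product and
\begin{equation}\label{hilb}
\norm{x+y}_E=\norm{x'+y}_E\quad\text{whenever } x,x'\in zE,\ \norm{x}_E=\norm{x'}_E,\ y\in(\one-z)E .
\end{equation}
A \emph{Hilbert component} of $E$ is a maximal Hilbertian projection $z$ with $\dim z\cM\ge2$.
\end{definition}

The Hilbert components are pairwise orthogonal (Proposition \ref{p:comp}). We denote them by $z_k$, $k\in K$, and put $z_0=\one-\sum_{k\in K}z_k$. By \eqref{hilb}, every unitary operator on $z_kE$ extends to an isometry of $E$. The following theorem answers Question \ref{mainq} for all semifinite algebras.

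\begin{theorem}\label{th:B}
Let $E$ and $F$ be symmetric spaces over arbitrary semifinite algebras $(\cM,\tau)$ and $(\cN,\nu)$, with Hilbert components $\{z_k\}_{k\in K}$ and $\{z'_l\}_{l\in K'}$. Let $V:E\to F$ be a surjective isometry. Then there is a bijection $\sigma:K\to K'$ such that
$$V(z_kx)=z'_{\sigma(k)}V(x)\quad(k\in K),\qquad V(z_0x)=z'_0V(x),\qquad x\in E .$$
Each restriction $V:z_kE\to z'_{\sigma(k)}F$ is a unitary operator between Hilbert spaces, and the restriction $V:z_0E\to z_0'F$ is elementary.
\end{theorem}

In particular, all surjective isometries of $E$ are elementary exactly when $E$ has no Hilbert component (Corollary \ref{c:crit}). This answers the second question of \cite{HS} quoted above, and Theorem \ref{th:A} answers the first.

Like \cite{Lumer,Z,Sourour,HS,FGHS}, we reach the isometries through hermitian operators. A bounded operator $T$ is \emph{hermitian} if $e^{itT}$ is an isometry for every real $t$. On a Banach space this means that the numerical range of $T$ is real \cite{FJ}.

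\begin{theorem}\label{th:C}
Let $E$ be a symmetric space over an arbitrary semifinite algebra $(\cM,\tau)$, and let $T$ be a hermitian operator on $E$. Then
\begin{enumerate}
\item $T(z_kx)=z_kT(x)$ for all $x\in E$ and $k\in K\cup\{0\}$;
\item $T$ is self-adjoint on each Hilbert space $z_kE$, $k\in K$;
\item there are self-adjoint $a,b\in z_0\cM$ such that $Tx=ax+xb$ for all $x\in z_0E$.
\end{enumerate}
Conversely, a bounded operator satisfying $(1)$--$(3)$ is hermitian if $K$ is finite or $E$ has a Fatou quasi-norm. Under the hypotheses of Theorem \ref{th:A} we have $z_0=\one$, so the hermitian operators are precisely the maps $x\mapsto ax+xb$ with $a,b\in\cM$ self-adjoint.
\end{theorem}

The earlier proofs use support functionals, and then pass from operators of finite support to the whole space by some form of density. Neither step is available here, since $E$ may have trivial dual and the operators of finite support need not be dense. We use the Lie algebra of hermitian operators instead. Suppose that a hermitian operator connects two corners $pEq$ and $p'Eq'$ with $pp'=qq'=0$. Averaging cuts out a hermitian operator which acts only between these corners, and all its odd powers are hermitian. A functional calculus then yields a plane in which the quasi-norm is invariant under rotations, and symmetry spreads this invariance over a whole central summand. If no such corners are connected, then all double commutators of $T$ with a left and a right multiplication vanish. This is the order-one condition familiar from \cite{Connes}, and it produces a derivation of $\cM$. The reduction of hermitian operators to derivations goes back to Sinclair \cite{Sinclair}.

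As an application, we show in Section \ref{s:unique} that every symmetric space over $B(\cH)$ or a $II_1$-factor has a unique symmetric structure up to isometry.

\section{Preliminaries}

We refer to \cite{DPS,FK} for noncommutative integration and to \cite{KPR} for quasi-Banach spaces.

\subsection{Measurable operators and singular values}\label{s:meas}
Throughout, $\cM$ is a von Neumann algebra with centre $Z(\cM)$ and a semifinite faithful normal trace $\tau$. No countability assumption is made. We write $S(\cM,\tau)$ for the $*$-algebra of $\tau$-measurable operators, and $l(x)$, $r(x)$, $z(x)$ for the left, right and central supports of $x$. If $a$ is self-adjoint, $e^a$ is its spectral measure and $d_a(s)=\tau(e^a(s,\infty))$. The singular value function is $\mu(t;x)=\inf\{s\ge0:d_{|x|}(s)\le t\}$.

Let $\cF(\tau)=\{x\in\cM:\tau(r(x))<\infty\}$. This ideal is weakly dense in $\cM$. An element $x\in\cF(\tau)$ is \emph{simple} if $|x|$ has finite spectrum. For $x\in S(\cM,\tau)$, the $\tau$-finite projections $e$ with $xe\in\cF(\tau)$ have supremum $\one$, and $\norm{x}_2=\sup\norm{xe}_2$ over these $e$. Operators $x,y$ are \emph{disjoint} if $l(x)l(y)=r(x)r(y)=0$. In that case $|x+y|=|x|+|y|$ and $d_{|x+y|}=d_{|x|}+d_{|y|}$.

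The $*$-algebra $LS(\cM)$ of locally measurable operators \cite{Y73} contains $S(\cM,\tau)$ and all self-adjoint operators affiliated with $Z(\cM)$. It does not depend on the trace, and a $*$-isomorphism or $*$-anti-isomorphism of $\cM$ onto $\cN$ extends canonically to one of $LS(\cM)$ onto $LS(\cN)$. A Jordan $*$-isomorphism is a direct sum of two such maps \cite{K51}. Formula \eqref{elem} is read in $LS(\cN)$.

Let $\zeta_c$ be the largest central projection for which $\zeta_c\cM$ is atomless. Then $(\one-\zeta_c)\cM$ is a direct sum of type $I$ factors. The units of these factors, together with $\zeta_c$ if it is non-zero, will be called the \emph{basic projections}. They are pairwise orthogonal and have sum $\one$.

\subsection{Symmetric spaces}
Let $E\subset S(\cM,\tau)$ be a linear subspace with a complete quasi-norm $\norm{\cdot}=\norm{\cdot}_E$. It is \emph{symmetric} if $x\in E$, $y\in S(\cM,\tau)$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\norm{y}\le\norm{x}$. Every symmetric (quasi-)Banach function space on $(0,\infty)$ generates such a space \cite{KS,Suk14}. The quasi-norm is \emph{Fatou} if $0\le x_\alpha\uparrow x\in E$ implies $\norm{x_\alpha}\uparrow\norm{x}$.

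We always assume that $\cF(\tau)\subset E$. This costs nothing. Indeed, the supremum $c_E$ of the projections in $E$ is central, and $E=c_EE$. Every minimal projection under $c_E$ lies in $E$, and every $\tau$-finite projection is a finite sum of minimal projections and projections of arbitrarily small trace. So it suffices to replace $\cM$ by $c_E\cM$.

In Sections \ref{s:her} and \ref{s:iso} we use only completeness, the inclusion $\cF(\tau)\subset E$, and the following three properties. The first is our standing assumption, and the other two follow from symmetry.
\begin{enumerate}
\item[(S1)] If $x_n\to x$ in $E$, then $\norm{x}\le\liminf\norm{x_n}$.
\item[(S2)] $E$ is an $\cM$-bimodule and $\norm{axb}\le\norm{a}_\infty\norm{x}\norm{b}_\infty$.
\item[(S3)] Let $x,x'$ be simple with $\mu(x)=\mu(x')$, and let $y\in E$ be disjoint from both. If $x,x'\in\zeta_c\cM$, or if $\cM$ is atomic with all atoms of the same trace, then $\norm{x+y}=\norm{x'+y}$.
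\end{enumerate}
By (S1) and (S2), if $a_n\in\cM$ are contractions and $xa_n\to x$ in $E$, then $\norm{xa_n}\to\norm{x}$.

Put $L_ax=ax$ and $R_ax=xa$. For $S\in B(E)$ let $\norm{S}=\sup\{\norm{Sx}:\norm{x}\le1\}$.

\begin{lemma}\label{l:comm}
If $S\in B(E)$ commutes with all $R_b$, $b\in\cM$, then $S=L_a$ for a unique $a\in\cM$, and $\norm{a}_\infty=\norm{S}$. The same holds with left and right interchanged. Moreover, $L_a$ (or $R_a$) is hermitian if and only if $a=a^*$.
\end{lemma}

\begin{proof}
For a $\tau$-finite projection $e$ put $a_e=S(e)$. If $f\le e$, then $a_f=a_ef$. Let $\lambda>\norm{S}$ and $f=e^{|a_e|}(\lambda,\infty)\le e$. By (S2),
$$\lambda\norm{f}\le\norm{a_ef}=\norm{S(f)}\le\norm{S}\norm{f},$$
so $f=0$. Thus $\norm{a_e}_\infty\le\norm{S}$, and the net $(a_e)$ converges strongly to some $a\in\cM$ with $ae=a_e$ and $\norm{a}_\infty\le\norm{S}$. For $x\in\cF(\tau)$ we get $Sx=S(l(x))x=ax$. For $x\in E$ we then have $(Sx)e=S(xe)=axe$ whenever $xe\in\cF(\tau)$, so $Sx=ax$. Uniqueness and the inequality $\norm{S}\le\norm{a}_\infty$ are clear. Finally, $L_a$ is hermitian if and only if $\norm{e^{ita}}_\infty\le1$ for all real $t$, that is, $a=a^*$.
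\end{proof}

\subsection{Power series}
A quasi-Banach space $X$ has an equivalent $\kappa$-norm for some $0<\kappa\le1$, by the Aoki--Rolewicz theorem \cite{KPR}. The corresponding operator $\kappa$-norm $\rn{\cdot}$ on $B(X)$ is complete and submultiplicative, and $\rn{A+B}^\kappa\le\rn{A}^\kappa+\rn{B}^\kappa$. Put $\varrho(A)=\lim\rn{A^n}^{1/n}$. If $\varphi$ is holomorphic in a disc about $0$ of radius greater than $\varrho(A)$, its Taylor series defines $\varphi(A)$. The map $\varphi\mapsto\varphi(A)$ is a homomorphism. By the Cauchy estimates it is continuous for locally uniform convergence, so $(\psi\circ\varphi)(A)=\psi(\varphi(A))$ for entire $\psi$. Also, an entire function defines a continuous map of $B(X)$ which is bounded on bounded sets.

\section{Hermitian operators}\label{s:her}

In the first two lemmas, $X$ is any quasi-Banach space satisfying (S1). The first is standard for Banach spaces.

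\begin{lemma}\label{l:lie}
The hermitian operators form a closed real subspace of $B(X)$. If $S,T$ are hermitian, then so are $i[S,T]$ and $VTV^{-1}$, for every surjective isometry $V$. If $T$ is hermitian and $T^2x=0$, then $Tx=0$.
\end{lemma}

\begin{proof}
Suppose that surjective isometries $U_n$ converge in $B(X)$ to an invertible operator $U$. Then $U_n^{-1}\to U^{-1}$, so $U$ and $U^{-1}$ are contractions by (S1). Hence $U$ is an isometry. In particular, the set of hermitian operators is closed. For $U_n=e^{itS/n}e^{itT/n}$ we have $n\log U_n\to it(S+T)$, and so $U_n^n=\exp(n\log U_n)\to e^{it(S+T)}$. Thus $S+T$ is hermitian. The claim about $VTV^{-1}$ is clear, and $i[S,T]$ is the limit of $t^{-1}(e^{itS}Te^{-itS}-T)$ as $t\to0$. If $T^2x=0$, then $e^{itT}x=x+itTx$ is bounded in $t$, so $Tx=0$.
\end{proof}

The next lemma takes the place of support functionals.

\begin{lemma}\label{l:rot}
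Let $H\in B(X)$ be such that $H^{2k+1}$ is hermitian for every $k\ge0$, and let $v\in H(X)$. Then there is $g$ in the closed linear span of $\{H^{2k+1}v:k\ge0\}$ such that
\begin{equation}\label{rot}
\norm{\alpha v+\beta g+w}=\norm{(\alpha^2+\beta^2)^{1/2}v+w},\qquad \alpha,\beta\in\mathbb R,\ w\in\ker H .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\rn{H}<1$. Isometries are uniformly bounded for $\rn{\cdot}$. Hence there is a constant $C$ such that $\rn{\cos(t-\Theta)}\le C$ for all hermitian $\Theta$ and real $t$; in particular $\rn{\sin\Theta}\le C$. In this proof $\norm{f}_\infty$ denotes the maximum of $|f|$ on $[-1,1]$.

\textbf{Step 1.} We construct a functional calculus for odd functions. The Taylor series of $\arcsin$ is real and odd, so $\Theta=\arcsin H$ is hermitian by Lemma \ref{l:lie}, and $H=\sin\Theta$. The Chebyshev polynomials $C_k$ therefore satisfy
$$\rn{C_k(H)}=\rn{\cos k(\pi/2-\Theta)}\le C .$$
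A polynomial $f$ of degree $d$ equals $\sum_{k\le d}c_kC_k$ with $|c_k|\le2\norm{f}_\infty$, so $\rn{f(H)}\le2C(d+1)^{1/\kappa}\norm{f}_\infty$. Applying this to the powers of $f$ gives $\varrho(f(H))\le\norm{f}_\infty$.

Now let $f$ be real and odd, with $\norm{f}_\infty<1$. Then $\arcsin f(H)$ is defined, and it is hermitian because it is a limit of real odd polynomials in $H$. Its sine is $f(H)$, so $\rn{f(H)}\le C$. By homogeneity, $\rn{f(H)}\le C\norm{f}_\infty$ for all real odd polynomials. Thus $f\mapsto f(H)$ extends to a bounded real-linear map on the odd continuous real functions on $[-1,1]$. Its values are hermitian, they vanish on $\ker H$, and $(f_1f_2f_3)(H)=f_1(H)f_2(H)f_3(H)$.

\textbf{Step 2.} Write $v=Hy$. Let $s_n(\lambda)=\max\{-1,\min\{n\lambda,1\}\}$ and $S_n=s_n(H)$, and let $c(\lambda)$ be the real cube root of $\lambda$. The odd functions $s_nc^2$ converge uniformly. Hence $S_nv=(s_nc^2)(H)\,c(H)y$ converges to some $g_0$, which lies in the closed span in the statement. Since $s_n(\lambda)^2\lambda\to\lambda$ uniformly, $S_n^2v\to v$. The sequence $(S_n)$ is bounded, so $S_ng_0\to v$. Therefore $(S_n\mp1)(v\pm g_0)\to0$.

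Fix $t\in\mathbb R$. We have $e^{itS_n}-e^{\pm it}=\varphi_\pm(S_n)(S_n\mp1)$ with $\varphi_\pm$ entire. It follows that $e^{itS_n}(v\pm g_0)\to e^{\pm it}(v\pm g_0)$. Thus, for $w\in\ker H$,
$$e^{itS_n}(v+w)\to\xi:=(\cos t)v+i(\sin t)g_0+w .$$
Since the $e^{-itS_n}$ are isometries, also $e^{-itS_n}\xi\to v+w$. Using (S1) twice, we get $\norm{\xi}=\norm{v+w}$. Put $g=ig_0$; then \eqref{rot} follows by homogeneity.
\end{proof}

We return to the symmetric space $E$. A \emph{block} is an operator $P=L_pR_q$, where $p,q\in\cM$ are projections. Let $P'=L_{p'}R_{q'}$ be another block. We write $P'\le P$ if $p'\le p$ and $q'\le q$, and we call $P,P'$ \emph{opposite} if $pp'=qq'=0$. The block $P$ lies \emph{under} a central projection $z$ if $p,q\le z$. A \emph{link} between opposite blocks $P,P'$ is a hermitian operator $H$ with
$$H=P'HP+PHP' .$$
A link maps $PE$ into $P'E$ and $P'E$ into $PE$, and it vanishes on $\ker P\cap\ker P'$.

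\begin{lemma}\label{l:link}
Let $P,P'$ be opposite blocks.
\begin{enumerate}
\item If $T$ is hermitian and $\lambda\in\mathbb C$, then $\lambda P'TP+\bar\lambda PTP'$ is a link.
\item All odd powers of a link are hermitian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $p_1=p$, $p_2=p'$, $p_0=\one-p-p'$. Define $q_0,q_1,q_2$ in the same way, and let $Q_{jk}=L_{p_j}R_{q_k}$. For cube roots of unity $\omega_j,\eta_k$ ($0\le j,k\le2$), the operator $U=\sum\omega_j\eta_kQ_{jk}$ is a surjective isometry, and
$$UTU^{-1}=\sum_{j,k,l,m}\omega_j\eta_k\bar\omega_l\bar\eta_m\,Q_{jk}TQ_{lm}.$$
Let $\chi=\omega_2\eta_2\bar\omega_1\bar\eta_1$. By orthogonality of characters, the average of $\bar\chi\,UTU^{-1}$ over all choices of the six roots is $P'TP$, and the average of $\chi\,UTU^{-1}$ is $PTP'$. So $\lambda P'TP+\bar\lambda PTP'$ is the average of the hermitian operators $2\operatorname{Re}(\lambda\bar\chi)\,UTU^{-1}$.

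(2) Let $H$ be a link, $N=P'HP$ and $N'=PHP'$. Then $N^2=N'^2=0$, so $H^{2k+1}=N_k+N_k'$ with $N_k=N(N'N)^k$ and $N_k'=N'(NN')^k$. By (1), $iN-iN'$ is hermitian. Hence so is
$$D=NN'-N'N=\tfrac i2\,[H,\,iN-iN'].$$
Suppose that $H^{2k+1}$ is hermitian. By (1), so is $iN_k-iN'_k$. Since $[D,N_k]=2N_{k+1}$ and $[D,N_k']=-2N'_{k+1}$, the operator $H^{2k+3}=-\frac i2[D,\,iN_k-iN_k']$ is hermitian.
\end{proof}

Call a projection \emph{$\varepsilon$-small} if it is minimal, or if it lies under $\zeta_c$ and has trace less than $\varepsilon$. A block $L_pR_q$ is $\varepsilon$-small if $p$ and $q$ are $\varepsilon$-small and lie under the same basic projection. Every projection is a sum of $\varepsilon$-small ones. So for $0\ne x\in PE$ there is an $\varepsilon$-small block $P_1\le P$ with $P_1x\ne0$.

The next lemma localises a link. It is the reason why no density or Fatou assumption is needed.

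\begin{lemma}\label{l:small}
Let $H\ne0$ be a link between $P$ and $P'$, and let $\varepsilon>0$. There are $\varepsilon$-small blocks $P_1\le P$ and $P_1'\le P'$, a link $H_1$ between them, and $y\in P_1'E$ such that $v=H_1y\in P_1E$ is a non-zero partial isometry. Moreover, $H_1v\ne0$, and there is $g\in P_1'E$ such that \eqref{rot} holds for all $w\in\ker P_1\cap\ker P_1'$.
\end{lemma}

\begin{proof}
There is $x\in PE$ with $Hx\ne0$. Otherwise $H^2=0$, and $H=0$ by Lemma \ref{l:lie}. Choose an $\varepsilon$-small block $P_1'\le P'$ with $y_1=P_1'Hx\ne0$. The link $P_1'HP+PHP_1'$ sends $x$ to $y_1$, so by Lemma \ref{l:lie} it does not annihilate $y_1$. That is, $PHy_1\ne0$. Choose an $\varepsilon$-small block $P_1=L_{p_1}R_{q_1}\le P$ with $x_1=P_1Hy_1\ne0$, and put $N=P_1'HP_1$, $N'=P_1HP_1'$.

Take $\delta>0$ with $e^{|x_1|}(\delta,\infty)\ne0$, and let $b=|x_1|^{-1}e^{|x_1|}(\delta,\infty)$. This is a self-adjoint element of $q_1\cM q_1$, and $v=x_1b$ is a non-zero partial isometry. Since $R_bN=N'R_b=0$, the operator
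$$H_1=i[R_b,N+N']=iR_bN'-iNR_b$$
is a link between $P_1$ and $P_1'$. It sends $y=-iy_1$ to $v$. The last assertions follow from Lemmas \ref{l:lie}, \ref{l:link}(2) and \ref{l:rot}.
\end{proof}

We shall show that links occur only inside Hilbert components. We first record four consequences of Definition \ref{def:H}.
\begin{enumerate}
\item[(H1)] If $z$ is Hilbertian, disjoint elements $x,x'\in zE$ are orthogonal, because $\norm{x+\lambda x'}$ is constant for $|\lambda|=1$ by (S2). Consequently, every non-zero central projection under $z$ is Hilbertian.
\item[(H2)] If $z$ is Hilbertian, a bounded self-adjoint operator on $zE$, extended by zero on $(\one-z)E$, is hermitian on $E$.
\item[(H3)] If $z$ is Hilbertian and $e,f\le z$ are non-zero orthogonal $\tau$-finite projections, there is a non-zero link between $L_eR_e$ and $L_fR_f$. To see this, apply Lemma \ref{l:link}(1) to the self-adjoint operator of rank two which interchanges $e/\norm{e}$ and $f/\norm{f}$.
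\item[(H4)] Condition \eqref{hilb} is equivalent to the inequality $\norm{x+y}\le\norm{x'+y}$ for $x,x'\in zE$ with $\norm{x}<\norm{x'}$ and $y\in(\one-z)E$. One direction follows from (S2). For the other, replace $x$ by $sx$, let $s\uparrow1$, and use (S1).
\end{enumerate}

\begin{lemma}\label{l:L2}
Let $z\ne0$ be a central projection. Suppose that $\norm{x+y}\le\norm{x'+y}$ whenever $x,x'\in z\cM$ are simple, $\norm{x}_2<\norm{x'}_2$ and $y\in(\one-z)E$. Then $z$ is Hilbertian and $zE$ is proportional to $L_2(z\cM,\tau)$.
\end{lemma}

\begin{proof}
Taking $y=0$, we find $\lambda>0$ with $\norm{x}=\lambda\norm{x}_2$ for all simple $x\in z\cM$. Define $\varphi_n:[0,\infty)\to[0,1]$ by $\varphi_n(0)=0$ and $t\varphi_n(t)=\min\{n,2^{-n}\lfloor2^nt\rfloor\}$. For $x\in L_2(z\cM,\tau)$, the operators $x_n=x\varphi_n(|x|)$ are simple and converge to $x$ in $L_2$.

If $x\in z\cF(\tau)$, then $x_n\to x$ uniformly and $r(x_n)\le r(x)$. So $x_n\to x$ in $E$, and $\norm{x}=\lambda\norm{x}_2$. For $x\in zE$ we obtain $\lambda\norm{xe}_2\le\norm{x}$ whenever $xe\in\cF(\tau)$. Hence $zE\subset L_2$ continuously. Conversely, if $x\in L_2(z\cM,\tau)$, then $(x_n)$ is a Cauchy sequence in $zE$, and its limit must be $x$. Thus $zE=L_2(z\cM,\tau)$ and $\norm{x}=\lim\norm{x_n}=\lambda\norm{x}_2$.

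Finally, let $x,x'\in zE$ with $\norm{x}<\norm{x'}$, and let $y\in(\one-z)E$. For large $n$, the hypothesis and (S2) give $\norm{x_n+y}\le\norm{x_n'+y}\le\norm{x'+y}$. It remains to apply (S1) and (H4).
\end{proof}

\begin{proposition}\label{p:same}
Suppose that there is a non-zero link between two blocks under the same basic projection $\zeta$. Then $\zeta$ is Hilbertian and $\zeta E$ is proportional to $L_2(\zeta\cM,\tau)$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{l:L2}. Fix $y\in(\one-\zeta)E$. For $\varepsilon>0$, Lemma \ref{l:small} gives opposite $\varepsilon$-small blocks $P=L_pR_q$ and $P'=L_{p'}R_{q'}$ under $\zeta$, a non-zero partial isometry $v\in PE$, and $g\in P'E$. They satisfy
\begin{equation}\label{rot2}
\norm{\alpha v+\beta g+w}=\norm{\gamma v+w}=\norm{\gamma g+w},\qquad\gamma=(\alpha^2+\beta^2)^{1/2},
\end{equation}
for all real $\alpha,\beta$ and all $w\in\ker P\cap\ker P'$.

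\textbf{Case 1: $\zeta\cM$ is a type $I$ factor.} Here $v$ and $g$ have rank one. Since $\norm{g}=\norm{v}$, (S2) shows that $g$ is a partial isometry. Let $x\in\zeta\cM$ have rank $n\ge2$ and singular values $\alpha_1,\dots,\alpha_n$. After multiplying $x$ on both sides by unitaries of $\zeta\cM$, we may assume that $x=\alpha_1v+\alpha_2g+x''$, where $x''$ is disjoint from $v$ and $g$. By \eqref{rot2}, we may replace $\alpha_1,\alpha_2$ by the single value $(\alpha_1^2+\alpha_2^2)^{1/2}$ without changing $\norm{x+y}$. By induction,
$$\norm{x+y}=\Big\|\big(\textstyle\sum_j\alpha_j^2\big)^{1/2}v+y\Big\|$$
for every $x$ of finite rank. By (S2), this is a non-decreasing function of $\norm{x}_2$.

\textbf{Case 2: $\zeta=\zeta_c$.} Put $\delta=\tau(r(v))<\varepsilon$; note that $\delta$ and $g$ depend on $\varepsilon$. Call $x\in\zeta\cM$ an \emph{$\varepsilon$-step operator} if $x=\sum_{j=1}^n\alpha_je_j$, where $\alpha_j\ge0$, the $e_j$ are orthogonal projections of trace $\delta$, and $n\delta\le\tau(\zeta)-4\varepsilon$. We claim that for such $x$,
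\begin{equation}\label{step}
\norm{x+y}=\big\|\delta^{-1/2}\norm{x}_2\,g+y\big\| .
\end{equation}
The projection $\zeta-p\vee q\vee p'\vee q'$ has trace at least $\tau(\zeta)-4\varepsilon$. By (S3) we may assume that all $e_j$ lie under it. Put $\gamma_k=(\sum_{j\le k}\alpha_j^2)^{1/2}$ and $w_k=\sum_{j>k}\alpha_je_j+y$ for $0\le k\le n$. Using (S3) and then \eqref{rot2}, we obtain
$$\norm{\gamma_{k-1}g+w_{k-1}}=\norm{\gamma_{k-1}g+\alpha_kv+w_k}=\norm{\gamma_kg+w_k},\qquad1\le k\le n .$$
This proves \eqref{step}.

Next we show that $\norm{e}\to0$ as $\tau(e)\to0$, for projections $e\le\zeta$. By (S2) and (S3), $\norm{e}$ is a non-decreasing function of $\tau(e)$. Fix $e_0\le\zeta$ with $0<\tau(e_0)<\tau(\zeta)$. Let $\varepsilon$ be small and $n=\lfloor\tau(e_0)/\delta\rfloor$. By \eqref{step} with $y=0$, projections of trace $\delta$ and $n\delta$ have quasi-norms $\norm{g}$ and $\sqrt n\norm{g}$. So $\norm{e}\le n^{-1/2}\norm{e_0}$ if $\tau(e)\le\delta$, and $n\to\infty$ as $\varepsilon\to0$.

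Now let $x,x'\in\zeta\cM$ be simple with $\norm{x}_2<\norm{x'}_2$. By (S3) we may take them positive. Write $x=\sum c_jf_j$ with $c_j>0$ and non-zero orthogonal projections $f_j$. For small $\varepsilon$, choose $f_j^\varepsilon\le f_j$ whose trace is the largest multiple of $\delta$ not exceeding $\tau(f_j)-4\varepsilon$. Then $x_\varepsilon=\sum c_jf_j^\varepsilon$ is an $\varepsilon$-step operator. Since $\tau(f_j-f_j^\varepsilon)<5\varepsilon$, we have $x_\varepsilon\to x$ both in $L_2$ and in $E$. Define $x'_\varepsilon$ in the same way. For small $\varepsilon$ we have $\norm{x_\varepsilon}_2\le\norm{x'_\varepsilon}_2$, so \eqref{step} and (S2) give
$$\norm{x_\varepsilon+y}\le\norm{x_\varepsilon'+y}\le\norm{x'+y}.$$
By (S1), $\norm{x+y}\le\norm{x'+y}$.
\end{proof}

\begin{proposition}\label{p:diff}
Suppose that there is a non-zero link between a block under $\zeta$ and a block under $\zeta'$, where $\zeta\ne\zeta'$ are basic projections. Then $\zeta+\zeta'$ is Hilbertian.
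\end{proposition}

\begin{proof}
Lemma \ref{l:small} gives a link $H$ between small blocks $P=L_pR_q$ under $\zeta$ and $P'$ under $\zeta'$, together with $y\in P'E$, the partial isometry $v=Hy$, and $g\in P'E$.

We first show that $\zeta$ is Hilbertian. This is trivial if $\dim\zeta\cM=1$. Otherwise we find opposite blocks $P_1,P_2$ under $\zeta$, links $H_j$ between $P_j$ and $P'$, and $v_1\in P_1E$ with $H_2H_1v_1\ne0$. This is enough. Indeed, $H_2v_1=0$, so $P_2\,i[H_2,H_1]\,P_1\ne0$, and Lemma \ref{l:link}(1) and Proposition \ref{p:same} apply.

If $\zeta\cM$ is a type $I$ factor, then $p$ and $q$ are minimal. Choose unitaries $u_1,u_2\in\cM$, equal to the identity off $\zeta$, with $u_1pu_1^*\perp p$ and $u_2^*qu_2\perp q$. The isometry $W=L_{u_1}R_{u_2}$ is the identity on $\zeta'E$. Take $P_1=P$, $H_1=H$, $v_1=v$, and $P_2=WPW^{-1}$, $H_2=WHW^{-1}$. Then $H_2H_1v_1=WH^2v$, which is non-zero by Lemma \ref{l:lie} because $Hv\ne0$.

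If $\zeta=\zeta_c$, then $\zeta'\cM$ is a type $I$ factor, so $P'E=\mathbb Cy$. Write $v=v_1+v_2$ with non-zero disjoint partial isometries $v_1,v_2$. Put $P_j=L_{l(v_j)}R_{r(v_j)}$ and $H_j=P'HP_j+P_jHP'$, so that $H_jy=v_j$. By Lemma \ref{l:lie}, $H_1v_1$ is a non-zero multiple of $y$. Hence $H_2H_1v_1$ is a non-zero multiple of $v_2$.

Thus $\zeta$ is Hilbertian, and by symmetry so is $\zeta'$. Let $x\in\zeta E$, $x'\in\zeta'E$ and $w\in(\one-\zeta-\zeta')E$. Put $\alpha=\norm{x}/\norm{v}$ and $\beta=\norm{x'}/\norm{v}$. Since $\norm{g}=\norm{v}$, we obtain from \eqref{hilb} and \eqref{rot} that
$$\norm{x+x'+w}=\norm{\alpha v+\beta g+w}=\norm{(\alpha^2+\beta^2)^{1/2}v+w}.$$
The case $w=0$ gives $\norm{x+x'}^2=\norm{x}^2+\norm{x'}^2$, and the general case then gives \eqref{hilb} for $\zeta+\zeta'$.
\end{proof}

\begin{proposition}\label{p:comp}
The Hilbert components of $E$ are pairwise orthogonal, and each is a sum of basic projections. If there is a non-zero link between blocks under basic projections $\zeta$ and $\zeta'$ (equal or not), then $\zeta$ and $\zeta'$ lie under one Hilbert component.
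\end{proposition}

\begin{proof}
Let $z,z',z''$ be orthogonal central projections, with $z'\ne0$, such that $z+z'$ and $z'+z''$ are Hilbertian. Then $z+z'+z''$ is Hilbertian. Indeed, fix a unit vector $\xi\in z'E$. For $x\in zE$, $x'\in z'E$, $x''\in z''E$ and $y\in(\one-z-z'-z'')E$, (H1) and \eqref{hilb} give
$$\norm{x+x'+x''+y}=\norm{x+(\norm{x'}^2+\norm{x''}^2)^{1/2}\xi+y}=\norm{(\norm{x}^2+\norm{x'}^2+\norm{x''}^2)^{1/2}\xi+y}.$$
Together with (H1), this shows that ``$\zeta\vee\zeta'$ is Hilbertian'' is an equivalence relation on the set of Hilbertian basic projections, and that finite sums from one class are Hilbertian.

Let $z$ be the sum of a class $\mathcal C$; we claim that it is Hilbertian. For finite $\Lambda\subset\mathcal C$ put $\zeta_\Lambda=\sum_{\zeta\in\Lambda}\zeta$. If $x\in zE$, then $\sum_{\zeta\in\Lambda}\norm{\zeta x}^2=\norm{\zeta_\Lambda x}^2\le\norm{x}^2$. So $\zeta x\ne0$ for only countably many $\zeta$, and $\sum_{\zeta\in\mathcal C}\zeta x$ converges in $E$, necessarily to $x$. Hence $\norm{x}^2=\sum_{\zeta\in\mathcal C}\norm{\zeta x}^2$, and $zE$ is a Hilbert space. If $x,x'\in zE$, $\norm{x}<\norm{x'}$ and $y\in(\one-z)E$, then for large $\Lambda$,
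$$\norm{\zeta_\Lambda x+y}\le\norm{\zeta_\Lambda x'+y}\le\norm{x'+y}.$$
The claim follows from (S1) and (H4).

Now let $z$ be any Hilbertian projection with $\dim z\cM\ge2$. If $z$ meets two basic projections, they are equivalent by (H3) and Proposition \ref{p:diff}. If it meets only one, that one is Hilbertian by (H3) and Proposition \ref{p:same}. In either case $z$ lies under the sum of a class. So the Hilbert components are exactly those sums $z$ of classes for which $\dim z\cM\ge2$. The last assertion now follows from Propositions \ref{p:same} and \ref{p:diff}.
\end{proof}

\begin{proposition}\label{p:classical}
Let $\cM$ be atomless, or atomic with all atoms of the same trace. If $E$ has a Hilbert component, then $E$ is proportional to $L_2$.
\end{proposition}

\begin{proof}
In the atomless case, use (H3) and Proposition \ref{p:same} with $\zeta=\one$. In the atomic case, choose orthogonal minimal projections $e,f$ under the component. By (S3), $\norm{e}=\norm{f}$. By (H1) and \eqref{hilb},
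$$\norm{\alpha e+\beta f+x''}=\norm{(\alpha^2+\beta^2)^{1/2}e+x''}$$
for real $\alpha,\beta$ and every simple $x''$ disjoint from $e$ and $f$. By (S3), the quasi-norm of a simple operator is therefore unchanged when two of its singular values $\alpha,\beta$ are replaced by $(\alpha^2+\beta^2)^{1/2}$. So $\norm{\cdot}$ is proportional to $\norm{\cdot}_2$ on simple operators, and Lemma \ref{l:L2} applies with $z=\one$.
\end{proof}

We can now prove the main result of this section. We use the theorem of Kadison and Sakai \cite{K66,Sakai} that every derivation of a von Neumann algebra is inner.

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $z=z_k$ with $k\in K\cup\{0\}$. If $T$ does not commute with $L_z$, then Lemma \ref{l:link}(1) gives a non-zero link between the blocks $L_zR_z$ and $L_{\one-z}R_{\one-z}$. By Lemma \ref{l:small}, there is a non-zero link between blocks under basic projections $\zeta\le z$ and $\zeta'\le\one-z$. This contradicts Proposition \ref{p:comp}, so (1) holds. For $k\in K$, the operators $e^{itT}$ restrict to unitaries of $z_kE$, which gives (2).

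For (3), the same argument shows that $P'TP=0$ for all opposite blocks $P,P'$ under $z_0$. From now on we work on $z_0E$. For projections $p,q\in z_0\cM$, the operator $[[T,L_p],R_q]$ is a signed sum of four such terms $P'TP$, so it vanishes. Since the projections span a norm dense subspace,
$$[[T,L_m],R_{m'}]=0,\qquad m,m'\in z_0\cM .$$
By Lemma \ref{l:comm}, $[T,L_m]=L_{\partial(m)}$ for a unique $\partial(m)\in z_0\cM$. The map $\partial$ is a derivation, so $\partial(m)=[c,m]$ for some $c\in z_0\cM$. If $m=m^*$, then $L_{i\partial(m)}$ is hermitian, so $\partial(m)^*=-\partial(m)$ by Lemma \ref{l:comm}. This says that $[c^*,m]=[c,m]$. Thus $a=(c+c^*)/2$ also implements $\partial$. The hermitian operator $T-L_a$ commutes with all left multiplications, so it equals $R_b$ with $b=b^*$, by Lemma \ref{l:comm}.

Conversely, let a bounded operator $T$ satisfy (1)--(3). For finite $\Lambda\subset K$ put $z_\Lambda=z_0+\sum_{k\in\Lambda}z_k$. By (S2) and \eqref{hilb}, $\norm{z_\Lambda e^{itT}x}=\norm{z_\Lambda x}$ for all $x\in E$. Under either hypothesis, $\norm{x}=\sup_\Lambda\norm{z_\Lambda x}$ for all $x\in E$, so $T$ is hermitian. The last assertion follows from Proposition \ref{p:classical}.
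\end{proof}

\section{Isometries}\label{s:iso}

Put $\cL(E)=\{L_a+R_b:a,b\in\cM\}$. Following Sourour \cite{Sourour}, we separate left from right multiplications by looking at products. The next lemma is a variant of the result in the appendix of \cite{HS}, credited there to D.~Zanin. We give a short direct proof.

\begin{lemma}\label{l:alg}
Let $\cA\subset\cL(E)$ be closed under products. There is a central projection $z$ such that every element of $\cA$ is a left multiplication on $zE$ and a right multiplication on $(\one-z)E$.
\end{lemma}

\begin{proof}
For $c\in\cM$ let $\omega(c)=\bigvee_{a\in\cM}z([c,a])$. Then $c(\one-\omega(c))$ is central. Let $S=L_c+R_d$ and $S'=L_{c'}+R_{d'}$ belong to $\cA$. Since $SS'\in\cL(E)$, we have $[[SS',L_a],R_b]=0$, that is,
\begin{equation}\label{prod}
[c,a]\,x\,[b,d']+[c',a]\,x\,[b,d]=0,\qquad a,b\in\cM .
\end{equation}
This holds for $x\in\cF(\tau)$, hence for all $x\in\cM$. Recall that $m\cM m'=0$ implies $z(m)z(m')=0$. The case $(c',d')=(c,d)$ of \eqref{prod} thus gives $\omega(c)\omega(d)=0$. In the general case, multiplication by $\omega(c)$ therefore removes the second term of \eqref{prod}, and we get $\omega(c)\omega(d')=0$.

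Let $z$ be the supremum of $\omega(c)$ over all pairs $(c,d)$ with $L_c+R_d\in\cA$. For every such pair, $c(\one-z)$ and $dz$ are central. So $L_c+R_d$ equals $L_{c+d}$ on $zE$ and $R_{c+d}$ on $(\one-z)E$.
\end{proof}

The following proposition produces the elementary form. Its last step, which assembles a central weight from the images of $\tau$-finite projections, is in the spirit of \cite{Y81,GH}.

\begin{proposition}\label{p:elem}
Let $V:E\to F$ be a surjective isometry with $V\cL(E)V^{-1}=\cL(F)$. Then $V$ is elementary, and the triple $(u,h,J)$ is unique.
\end{proposition}

\begin{proof}
Write $\Phi(S)=VSV^{-1}$.

\textbf{Step 1.} Apply Lemma \ref{l:alg} to $\{\Phi(L_a)\}_{a\in\cM}$ and to $\{\Phi(R_b)\}_{b\in\cM}$. We obtain central projections $z$ and $z'$ in $\cN$. On $zz'F$, every element of $\cL(F)$ is a left multiplication. So right multiplications commute with each other there, and $zz'\cN$ is abelian. Likewise $(\one-z)(\one-z')\cN$ is abelian. On these two summands left and right multiplications coincide. Hence $\Phi(L_a)$ is a left and $\Phi(R_b)$ a right multiplication on $zF$, and the reverse holds on $(\one-z)F$.

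The idempotent $\Phi^{-1}(L_z)$ commutes with $\cL(E)$. By Lemma \ref{l:comm} it equals $L_c$ for a central projection $c\in\cM$. So $V$ maps $cE$ onto $zF$ and $(\one-c)E$ onto $(\one-z)F$, and we treat the two summands separately.

\textbf{Step 2.} Consider the first summand, so that we may assume $c=\one$ and $z=\one$. Then $\Phi(L_a)=L_{\pi(a)}$ and $\Phi(R_b)=R_{\rho(b)}$, where $\pi,\rho:\cM\to\cN$ are unital homomorphisms. By Lemma \ref{l:comm} they are isometric and preserve self-adjointness. They are also onto. Indeed, for $m\in\cN$ the operator $\Phi^{-1}(L_m)$ commutes with all $R_b$, so it is some $L_a$; the argument for $\rho$ is the same. Put $\theta=\rho^{-1}\circ\pi$ and $W=\rho^{-1}\circ V:E\to LS(\cM)$. Then $W$ is injective and
$$W(axb)=\theta(a)W(x)b,\qquad a,b\in\cM,\ x\in E .$$

\textbf{Step 3.} For a $\tau$-finite projection $e$, let $W(e)=u_e|W(e)|$ be the polar decomposition. We have $W(e)=\theta(e)W(e)e$, and
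$$W(a)=\theta(a)W(e)=W(e)a,\qquad a\in e\cM e .$$
Since $W$ is injective, it follows that $u_e^*u_e=e$ and $u_eu_e^*=\theta(e)$. Taking for $a$ a unitary of $e\cM e$, we see that $a^*|W(e)|a=|W(e)|$. So $|W(e)|$ is affiliated with the centre $Z(\cM)e$ of $e\cM e$. The map $m\mapsto me$ is a $*$-isomorphism of $Z(\cM)z(e)$ onto $Z(\cM)e$. Hence $|W(e)|=h_ee$ for a unique positive self-adjoint operator $h_e$ affiliated with $Z(\cM)$ and having support $z(e)$.

If $e\le f$, then $W(e)=W(f)e$, and therefore $u_e=u_fe$ and $h_e=h_fz(e)$. So the net $(u_e)$ converges strongly to an isometry $u\in\cM$ with $ue=u_e$. It is unitary because $\theta(e)\uparrow\one$. Since $z(e)\uparrow\one$, the operators $h_e$ are the restrictions $hz(e)$ of one injective positive self-adjoint operator $h$ affiliated with $Z(\cM)$. Thus $W(e)=uhe$.

For $x\in\cF(\tau)$ we get $W(x)=W(l(x))x=uhx$. For $x\in E$ we then have $W(x)e=W(xe)=uhxe$ whenever $xe\in\cF(\tau)$, and so $W(x)=uhx$. Hence $V(x)=\rho(u)\rho(h)\rho(x)$.

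\textbf{Step 4.} On the second summand, apply Steps 2 and 3 to the opposite algebra of $(\one-z)\cN$. This gives $V(x)=J_1(x)h_1u_1=u_1h_1\,(u_1^*J_1(x)u_1)$, where $J_1$ is a $*$-anti-isomorphism, $u_1$ is unitary and $h_1$ is central, positive and injective. Adding the two summands, we obtain \eqref{elem}.

Finally, \eqref{elem} gives $|V(e)|=hJ(e)$ and $r(V(e))=J(e)$ for every $\tau$-finite projection $e$. Since $J$ is normal, these identities determine $J$, then $h$, and then $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
As in \cite{KW}, call $y\in F$ a \emph{hermitian vector} if $\mathbb Cy$ is the range of a hermitian idempotent $Q$. We first locate the non-zero hermitian vectors. By Theorem \ref{th:C}, $z'_ly\in\mathbb Cy$ for all $l\in K'\cup\{0\}$, so $y\in z_l'F$ for one $l$. Suppose that $l=0$. Apply Theorem \ref{th:C}(3) and Lemma \ref{l:alg} to the restriction of $Q$ to $z_0'F$. We find that $\mathbb Cy=aF$ or $\mathbb Cy=Fa$ for some $a\in z_0'\cN$. In the first case $a\cF(\nu)$ is one-dimensional, and hence so is its weak closure $e\cN$, where $e=l(a)$. Then $e\cN(\one-e)=0$, so $e$ is central, $e\cN=\mathbb Ce$, and $y\in\mathbb Ce$. The second case is symmetric.

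Thus every hermitian vector lies in one of the spaces $z'_lF$, $l\in K'$, or in a one-dimensional central summand of $z_0'F$. These subspaces are linearly independent, so a linear subspace contained in their union is contained in one of them.

Let $k\in K$. By (H2), every vector of $z_kE$ is hermitian, and hence so is every vector of $V(z_kE)$. Since $\dim z_kE\ge2$, we get $V(z_kE)\subset z'_{\sigma(k)}F$ for some $\sigma(k)\in K'$. The same argument for $V^{-1}$ shows that equality holds and that $\sigma$ is a bijection. The hermitian idempotent $VL_{z_k}V^{-1}$ has the same range as $L_{z'_{\sigma(k)}}$, and commutes with it by Theorem \ref{th:C}. So the two idempotents are equal. It follows that $V$ maps $z_0E=\bigcap_k\ker L_{z_k}$ onto $z_0'F$, and in the same way $VL_{z_0}V^{-1}=L_{z_0'}$.

Let $V_0:z_0E\to z_0'F$ be the restriction of $V$. For self-adjoint $a,b\in z_0\cM$, the operator $V(L_a+R_b)V^{-1}$ is hermitian on $F$. By Theorem \ref{th:C}(3) and linearity, $V_0\cL(z_0E)V_0^{-1}\subset\cL(z_0'F)$. The reverse inclusion follows by symmetry, and Proposition \ref{p:elem} completes the proof.
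\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Proposition \ref{p:classical}, $K$ is empty. By Theorem \ref{th:B}, $K'$ is empty and $V$ is elementary. Uniqueness is contained in Proposition \ref{p:elem}.
\end{proof}

\begin{cor}\label{c:crit}
For a symmetric space $E$ over an arbitrary semifinite algebra, the following are equivalent:
\begin{enumerate}
\item every isometry of $E$ onto itself is elementary;
\item every hermitian operator on $E$ has the form $x\mapsto ax+xb$;
\item $E$ has no Hilbert component.
\end{enumerate}
They hold, in particular, if no two non-zero orthogonal $\tau$-finite projections $e,f$ satisfy
\begin{equation}\label{test}
\norm{e+\beta f}^2=\norm{e}^2+\beta^2\norm{f}^2\quad\text{for all }\beta\in\mathbb R .
\end{equation}
\end{cor}

\begin{proof}
Theorems \ref{th:B} and \ref{th:C} show that (3) implies (1) and (2). Suppose that there is a Hilbert component, and choose non-zero orthogonal $\tau$-finite projections $e,f$ under it. They satisfy \eqref{test} by (H1). Let $T$ be the hermitian operator of rank two used in (H3). Then $fT(e)f\ne0$, whereas $f(ae+eb)f=0$, so (2) fails. The isometry $e^{i\pi T/4}$ sends both $e$ and $f$ to operators with support $e+f$. Since elementary maps preserve disjointness, (1) fails.
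\end{proof}

\section{Uniqueness of symmetric structure}\label{s:unique}

The isometric form of Pe{\l}czy\'nski's problem asks whether two isometric symmetric spaces over the same algebra must coincide. It is studied in \cite[Section 5]{HS} for order continuous norms and in \cite{FGHS} for Banach spaces with the Fatou property. For the factors considered in \cite{HS}, no such assumption is needed.

\begin{cor}\label{c:unique}
Let $\cM$ be $B(\cH)$ or a $II_1$-factor, and let $E,F$ be isometric symmetric spaces over $(\cM,\tau)$. Then $E=F$ and $\norm{\cdot}_E=\lambda\norm{\cdot}_F$ for some $\lambda>0$. If $E$ is not proportional to $L_2$, the isometries of $E$ onto $F$ are precisely the maps $x\mapsto\lambda uJ(x)$, where $u\in\cM$ is unitary and $J$ is a Jordan $*$-automorphism of $\cM$.
\end{cor}

\begin{proof}
We may assume that $\dim\cM>1$. If $E$ is proportional to $L_2$, then $\one$ is a Hilbert component of $E$. By Theorem \ref{th:B}, $F$ has a Hilbert component, so it is proportional to $L_2$ by Proposition \ref{p:classical}.

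Otherwise, let $V:E\to F$ be a surjective isometry. By Theorem \ref{th:A} it is elementary, and $h$ is a scalar $\lambda$ because $\cM$ is a factor. Every Jordan $*$-automorphism of $\cM$ preserves $\tau$, so $\mu(Vx)=\lambda\mu(x)$. Hence $E=F$ and $\norm{x}_E=\norm{Vx}_F=\lambda\norm{x}_F$. The converse follows from the same identity for singular values.
\end{proof}

\section{Final remarks}

\begin{remark}
Let $\Psi$ be positive and non-decreasing on $(0,\infty)$, with $\Psi(2t)\le C\Psi(t)$. The Marcinkiewicz quasi-norm $\sup_{t>0}\Psi(t)\mu(t;x)$ satisfies (S1). Indeed, convergence in it implies convergence in measure, under which $\mu(t;\cdot)$ is lower semicontinuous \cite{FK}. For this quasi-norm, $\norm{e+\beta f}=\norm{e}$ when $|\beta|$ is small, so \eqref{test} never holds. Thus all surjective isometries of these spaces are elementary, over every semifinite algebra. This includes $L_{p,\infty}(\cM,\tau)$ for all $0<p<\infty$; compare \cite{FGaoHS,WL}.
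\end{remark}

Hilbert components of infinite dimension occur even for spaces generated by separable symmetric Banach function spaces other than $L_2$.

\begin{example}\label{ex:orlicz}
Let $\varphi(t)=\max\{t^2,t^4\}$, and let $E$ be the Orlicz space of $\varphi$, with the Luxemburg norm, over $\cM=L_\infty(0,1)\oplus B(\ell_2)$ with the usual traces. If $\operatorname{Tr}\varphi(|x|)\le1$, then $\norm{x}_\infty\le1$. Hence
$$\norm{f\oplus x}\le1\iff\int_0^1\varphi(|f|)\,dt+\norm{x}_2^2\le1 .$$
So $0\oplus\one$ is Hilbertian. The other summand of $E$ is $L_4(0,1)$ with an equivalent norm, so $0\oplus\one$ is the only Hilbert component. By Theorem \ref{th:C}, the hermitian operators on $E$ are exactly the maps $f\oplus x\mapsto af\oplus Ax$, where $a\in L_\infty(0,1)$ is real and $A$ is any bounded self-adjoint operator on the Hilbert--Schmidt class.
\end{example}

The next example shows that Theorem \ref{th:A}, as stated, needs (S1). Appendix \ref{app} shows that without (S1) it can fail only if $E=L_2(\cM,\tau)$ as a set.

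\begin{example}\label{ex:lsc}
On $\ell_2$, put $\norm{x}=\norm{x}_2$ if $x$ has finite support and $\norm{x}=2\norm{x}_2$ otherwise. This is a complete symmetric quasi-norm which is not proportional to $\norm{\cdot}_2$. The rotation by $\pi/4$ in the first two coordinates is a surjective isometry, and it is not elementary.
\end{example}

\begin{remark}
We note what is not proved here. Theorems \ref{th:A} and \ref{th:B} give the form of an isometry. Apart from Corollary \ref{c:unique}, we do not decide which pairs $(h,J)$ occur for a given space. Such refinements are obtained in \cite{KR,FGHS,FGaoHS} under further hypotheses. When $K$ is infinite and the quasi-norm is not Fatou, we do not claim the converse part of Theorem \ref{th:C}. Finally, our method needs complex scalars; for real spaces see \cite{KR,GH}.
\end{remark}

\appendix
\section{Quasi-norms which are not lower semicontinuous}\label{app}

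Let $E\supset\cF(\tau)$ be a symmetric quasi-Banach space whose quasi-norm need not satisfy (S1). Define
$$\norm{x}_*=\inf\big\{\liminf_n\norm{x_n}:\ x_n\to x\text{ in }E\big\}.$$

\begin{lemma}\label{l:reg}
The functional $\norm{\cdot}_*$ is an equivalent quasi-norm on $E$ which satisfies {\rm(S1)--(S3)}. Every surjective isometry between two such spaces is also an isometry for the quasi-norms $\norm{\cdot}_*$.
\end{lemma}

\begin{proof}
We have $\norm{\cdot}_*\le\norm{\cdot}$. The reverse estimate, up to a constant, holds because $E$ has an equivalent $\kappa$-norm, which is continuous. A diagonal argument gives (S1) and shows that the infimum is attained. Property (S2) and the claim about isometries are immediate.

For (S3) we use three standard inequalities. For $m\in S(\cM,\tau)$, self-adjoint $a,b\in S(\cM,\tau)$ and $s,t>0$,
\begin{equation}\label{dist}
d_{\operatorname{Re}m}(s)\le d_{|m|}(s),\qquad d_a(s)\le d_b(s)\ \text{ if }a\le b,\qquad d_{a+b}(s+t)\le d_a(s)+d_b(t).
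\end{equation}
Each follows from the fact that $p\wedge q=0$ implies $\tau(p)\le\tau(\one-q)$, applied to spectral projections.

Let $x,x',y$ be as in (S3). By (S2) we may take them positive, and by symmetry it suffices to show that $\norm{x'+y}_*\le\norm{x+y}_*$. Choose $k_n\to0$ in $E$ with $\norm{x+y+k_n}\to\norm{x+y}_*$. Let $e$ be the support of $y$, and put
$$A_n=2e\,|\operatorname{Re}k_n|\,e,\qquad B_n=2(\one-e)\,|\operatorname{Re}k_n|\,(\one-e).$$
Then $A_n,B_n\to0$ in $E$ and $|\operatorname{Re}k_n|\le A_n+B_n$. So $\operatorname{Re}(x+y+k_n)\ge(y-A_n)+(x-B_n)$, and the two terms on the right are disjoint. By \eqref{dist},
\begin{equation}\label{dist2}
d_{|x+y+k_n|}\ge d_{y-A_n}+d_{x-B_n}.
\end{equation}

Put $y_n=(y-A_n)_+$, so that $d_{y_n}=d_{y-A_n}$. Since $A_n-y\le A_n$, we have $\mu((y-A_n)_-)\le\mu(A_n)$. Hence $y_n=y-A_n+(y-A_n)_-\to y$ in $E$.

Next let $\eta_n=\norm{B_n}^{1/2}+1/n$, $q_n=e^{B_n}(\eta_n,\infty)$ and $t_n=\tau(q_n)$. Then $\norm{q_n}\le\norm{B_n}/\eta_n\to0$. If $\cM$ is atomic with all atoms of the same trace, this forces $q_n=0$ for large $n$. So in both cases of (S3), for large $n$ there is a projection $f_n\le r(x')$ of trace $\min\{t_n,\tau(r(x'))\}$ which commutes with $x'$ and carries its largest values. Put $x_n'=(x'-\eta_n)_+(\one-f_n)$. Since $\norm{f_n}\le\norm{q_n}\to0$ and $x'\in\cF(\tau)$, we have $x_n'\to x'$ in $E$. By \eqref{dist},
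$$d_{x_n'}(s)=\max\{d_x(s+\eta_n)-t_n,\,0\}\le d_{x-B_n}(s).$$

The operators $x_n'$ and $y_n$ are disjoint. Thus \eqref{dist2} gives $\mu(x_n'+y_n)\le\mu(x+y+k_n)$, and so
$$\norm{x'+y}_*\le\liminf\norm{x_n'+y_n}\le\norm{x+y}_* .\qedhere$$
\end{proof}

Sections \ref{s:her} and \ref{s:iso} therefore apply to $(E,\norm{\cdot}_*)$, and we obtain the following.

\begin{theorem}
Theorem \ref{th:B} and assertions $(1)$--$(3)$ of Theorem \ref{th:C} hold for all symmetric quasi-Banach spaces, if the Hilbert components and their norms are defined by means of $\norm{\cdot}_*$. In particular, let $\cM$ be atomless, or atomic with all atoms of the same trace, and let $E\ne L_2(\cM,\tau)$ as a set. Then, for any complete symmetric quasi-norm on $E$, the hermitian operators are precisely the maps $x\mapsto ax+xb$ with $a,b\in\cM$ self-adjoint, and every isometry of $E$ onto a symmetric quasi-Banach space is elementary.
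\end{theorem}

\end{document}
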